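\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\Tmax}{T_{max}}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}

\title{The critical saturation exponent in a virus infection model with chemotaxis}
\author{Claude}
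\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In every dimension $n\ge2$ we determine how much saturation of chemotaxis is needed to
exclude blow-up in the Neumann problem for
\begin{align*}
 u_t&=\Delta u-\na\cdot\Big(\frac{u}{(1+u)^\alpha}\na v\Big)-uw+\kappa-u,\\
 v_t&=\Delta v+uw-v,\\
 w_t&=\Delta w-w+v,
\end{align*}
where $\kappa\ge0$. The critical exponent is
\[
 \alpha_c=\begin{cases}1-\frac2n,&\text{if } n\in\{2,3\},\\ 1,&\text{if } n\ge4.\end{cases}
\]
For $\alpha>\alpha_c$, and also for $\alpha=1$ if $n\le7$, all solutions in smooth bounded
domains are global and bounded. Finite-time blow-up occurs in suitable smooth domains for
every $\alpha<\alpha_c$ if $n\in\{2,3\}$, and for every $\alpha\in(\frac12,1)$ if $n\ge4$.\\
\textbf{Math Subject Classification (2020):} 35Q92, 35K57, 35B33, 35B44, 92C17
\end{abstract}

\section{Introduction}

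The basic model of virus dynamics \cite{nowak_may} follows three populations: healthy cells
$u$, infected cells $v$ and free virus $w$. To describe the hot spots seen in early HIV
infection, Stancevic et al.\ \cite{stancevic} let all three diffuse and let the healthy cells
move chemotactically towards the infected ones. Since unlimited aggregation is not observed,
they also proposed to saturate the chemotactic flux, essentially replacing $u\na v$ by
$\frac{u}{1+u}\na v$.

Hu and Lankeit \cite{hu_lankeit} asked for which $\alpha$ the flux $u(1+u)^{-\alpha}\na v$
keeps all solutions bounded. They showed that it does so if
\begin{equation}\label{cond:HL}
 \alpha>\frac12+\frac{n^2}{6n+4}\quad(n\le4),\qquad\qquad \alpha>\frac n4\quad(n\ge5).
\end{equation}
Winkler \cite{win_maynowak} lowered this to $\alpha>-1$, $\alpha>0$ and $\alpha>\frac12$ for
$n=1$, $2$ and $3$, respectively. For $n\ge4$ we know of no improvement of \eqref{cond:HL}.

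Other mechanisms that enforce boundedness include weak taxis in low dimensions \cite{BPTW},
saturated conversion \cite{fuest,pan_wang_hu}, logistic damping \cite{le} and nonlinear
diffusion \cite{wang_wang,BLLL,BLL}. The last of these is closest to our setting, because a
diffusivity $(1+u)^\alpha$ with the flux $u\na v$ gives the same ratio of taxis to diffusion.
For that system, boundedness was recently shown for $\alpha>\frac13$, $n=3$, by Bai, Li and Liu
\cite{BLL}, and for $\alpha>\frac n4$, $n\ge4$, by Bai, Li, Liu and Luo \cite{BLLL}. As far as
we know, blow-up has been proved only in simplified models with an elliptic equation for $v$,
and only for exponents up to $1-\frac2n$ \cite{BPTW,tao_winkler,wang_wang,BLL}. This is the
critical value for the Keller--Segel system \cite{horstmann_winkler}.

The gap between $1-\frac2n$ and $\frac n4$ is caused by the production term $uw$. For $n\le3$
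the mass of $u$ already bounds $w$, and the model behaves like a Keller--Segel system. From
$n=4$ on, an aggregate of arbitrarily small mass makes $w$ grow, which strengthens the signal
and contracts the aggregate further. We will show that this feedback raises the critical
exponent to exactly $1$. Thus neither $1-\frac2n$ nor $\frac n4$ is the right threshold in
high dimensions.

We study the problem
\begin{subequations}\label{sys}
\begin{align}
 u_t&=\Delta u-\na\cdot(S(u)\na v)-uw+\kappa-u,\qquad S(u):=\frac{u}{(1+u)^\alpha},\label{sys:u}\\
 v_t&=\Delta v+uw-v,\label{sys:v}\\
 w_t&=\Delta w-w+v,\label{sys:w}\\
 &\partial_\nu u=\partial_\nu v=\partial_\nu w=0\ \text{ on }\partial\Om,
 \qquad (u,v,w)(\cdot,0)=(u_0,v_0,w_0),
\end{align}
\end{subequations}
for initial data
\begin{equation}\label{init}
 0\le u_0\in C^0(\Ombar),\qquad 0\le v_0\in W^{1,\infty}(\Om),\qquad 0\le w_0\in C^0(\Ombar).
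\end{equation}

\begin{theorem}\label{thm:bd}
Let $\Om\subset\R^n$ be a smooth bounded domain, let $\kappa\ge0$ and assume
\begin{equation}\label{cond:alpha}
 \begin{cases}
 \alpha>1-\frac2n,&\text{if } 1\le n\le3,\\
 \alpha\ge1,&\text{if } 4\le n\le7,\\
 \alpha>1,&\text{if } n\ge8.
 \end{cases}
\end{equation}
Then for all data \eqref{init} the classical solution of \eqref{sys} is global, and
\[
 \sup_{t>0}\Big(\|u(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}
 +\|w(\cdot,t)\|_{L^\infty(\Om)}\Big)<\infty.
\]
\end{theorem}

For $n\ge2$ none of the thresholds in \eqref{cond:alpha} can be lowered.

\begin{theorem}\label{thm:bu}
Let $\kappa\ge0$ and assume that
\begin{itemize}
\item[(a)] $n\in\{2,3\}$ and $\alpha<1-\frac2n$, or
\item[(b)] $n\ge4$ and $\frac12<\alpha<1$.
\end{itemize}
Then there is a smooth bounded domain $\Om\subset\R^n$, a ball in case (a), and there are data
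\eqref{init} with arbitrarily small $\io u_0$, for which the solution of \eqref{sys} has a
finite existence time $\Tmax$ and
$\limsup_{t\nearrow\Tmax}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty$.
\end{theorem}

\begin{remark}
For $n\le2$, Theorem \ref{thm:bd} is due to \cite{win_maynowak}, and for $n=3$ it is the
counterpart for \eqref{sys} of the result in \cite{BLL}. For $n\ge4$ our proof, unlike that in
\cite{hu_lankeit}, uses the particular coefficients in \eqref{sys}: $u$ and $v$ diffuse at the
same rate, and $S\le1$. We do not treat the borderline cases $\alpha=1-\frac2n$ for $n\le3$ and
$\alpha=1$ for $n\ge8$, nor the range $\alpha\le\frac12$ for $n\ge4$.
\end{remark}

Section \ref{sec:apriori} reduces Theorem \ref{thm:bd} to a bound for $u$ in $L^p(\Om)$ with
$p>\frac n4$. Section \ref{sec:quasi} obtains this bound from a functional of $u$ and $u+v$ in
whose evolution $uw$ has a favourable sign. Sections \ref{sec:low} and \ref{sec:high} prove
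parts (a) and (b) of Theorem \ref{thm:bu}.

\section{Local existence and conditional bounds}\label{sec:apriori}

We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$, $A:=1-\Delta$ with Neumann conditions, and
$H_\tau:=e^{-\tau A}$. The Neumann heat kernel $P$ of a uniformly elliptic operator with smooth
coefficients on a smooth bounded domain in $\R^n$ satisfies
$|D_x^jP(\tau,x,y)|\le C\tau^{-(n+j)/2}e^{-c|x-y|^2/\tau}$ for $j\le2$ and $\tau\le1$ (see
\cite{mora} and cf.\ \cite[Lemma 1.3]{win_aggregation}). Hence, for $\tau>0$ and
$1\le p\le q\le\infty$,
\begin{equation}\label{sg}
 \|H_\tau\varphi\|_q+\tau^{\frac12}\|\na H_\tau\varphi\|_q+\tau\|AH_\tau\varphi\|_q
 \le Ce^{-\frac\tau2}\tau^{-\frac n2(\frac1p-\frac1q)}\|\varphi\|_p,
\end{equation}
and $\|H_\tau\na\cdot F\|_\infty\le C\tau^{-1/2}\|F\|_\infty$ if $F\cdot\nu=0$ on $\partial\Om$.

\begin{lemma}\label{lem:locex}
Let $\alpha\in\R$, $\kappa\ge0$ and assume \eqref{init}. Then \eqref{sys} has a unique maximal
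classical solution with $u,v,w\in C^0(\Ombar\times[0,\Tmax))$ and
$v\in L^\infty_{loc}([0,\Tmax);W^{1,\infty}(\Om))$. It is nonnegative and smooth for $t>0$, and
$u>0$ for $t>0$ if $u_0\not\equiv0$. If $\Tmax<\infty$, then
$\limsup_{t\nearrow\Tmax}\|u(t)\|_\infty=\infty$.
\end{lemma}
\begin{proof}
The contraction argument of \cite[Thm.~3.1]{horstmann_winkler} and
\cite[Lemma 2.11]{hu_lankeit} does not depend on the sign of $\alpha$. It gives a unique solution
which continues as long as $\|u\|_\infty+\|v\|_{W^{1,\infty}}+\|w\|_\infty$ stays bounded. Since
\eqref{sys:v}--\eqref{sys:w} is linear in $(v,w)$, a bound for $u$ on a finite time interval
bounds the other two terms. Positivity follows from the strong maximum principle.
\end{proof}

By uniqueness, solutions inherit the symmetries of the domain and the data. We will often use
two consequences of the variation-of-constants formula. Applying it to \eqref{sys:v} and
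\eqref{sys:w} gives
\begin{equation}\label{rep:w}
 w(t)=H_tw_0+tH_tv_0+\int_0^t\tau H_\tau(uw)(t-\tau)\,d\tau.
\end{equation}
Applying it to \eqref{sys:u} and dropping $-uw$ gives, for $0<h\le t$,
\begin{equation}\label{rep:u}
 \|u(t)\|_\infty\le\|H_hu(t-h)\|_\infty+\kappa+Ch^{\frac12}\sup_{s\le t}\|S(u(s))\na v(s)\|_\infty.
\end{equation}

\subsection{$L^1$-bounds for $u$ and $uw$}
The mass balance controls the number of healthy cells and also the number of recent infections.
The latter information is used in \cite{BLLL} as well.

\begin{lemma}\label{lem:mass}
For $t<\Tmax$ we have $\|u(t)\|_1\le\|u_0\|_1+\kappa|\Om|t$ and
\[
 \|u(t)\|_1+\int_0^te^{-\frac\tau4}\|(uw)(t-\tau)\|_1\,d\tau\le\|u_0\|_1+4\kappa|\Om|.
\]
\end{lemma}
\begin{proof}
Both follow by integrating $\ddt\io u+\frac14\io u+\io uw\le\kappa|\Om|$.
\end{proof}

\subsection{Boundedness of $w$}
The factor $\tau$ in \eqref{rep:w} means that $w$ gains four derivatives over $uw$. This explains
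the exponent in the next lemma.

\begin{lemma}\label{lem:w}
If $\sup_{t<\Tmax}\|u(t)\|_p<\infty$ for some $p\ge1$ with $p>\frac n4$, then $w$ is bounded in
$\Om\times(0,\Tmax)$.
\end{lemma}
\begin{proof}
Let $T<\Tmax$ and $W:=\sup_{t\le T}\|w(t)\|_\infty$. We split the integral in \eqref{rep:w} at
$\tau=\delta$. For $\tau<\delta$ we use \eqref{sg} with $\|uw\|_p\le CW$, and for $\tau>\delta$
we use \eqref{sg} with Lemma \ref{lem:mass}. This gives
$W\le C\delta^{2-\frac n{2p}}W+C_\delta$ with constants independent of $T$. It remains to
choose $\delta$ small.
\end{proof}

\subsection{Boundedness of $u$}
Once $w$ is bounded, the Keller--Segel condition on $\alpha$ suffices. The argument is of the
type used in \cite[Lemma 3.2]{BBTW}.

\begin{lemma}\label{lem:u}
If $\alpha>1-\frac2n$ and $w$ is bounded in $\Om\times(0,\Tmax)$, then the conclusion of
Theorem \ref{thm:bd} holds.
\end{lemma}
\begin{proof}
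Choose $q>n$ with $\theta:=1-\frac1q-\frac1n+(1-\alpha)_+<1$. For $T<\Tmax$ let
$\bar U:=1+\sup_{t\le T}\|u(t)\|_\infty$. By \eqref{sg} and Lemma \ref{lem:mass},
\[
 \|\na v(t)\|_\infty\le C+C\sup_{s\le T}\|u(s)\|_q\le C\bar U^{1-\frac1q}\qquad\text{for }t\le T.
\]
In \eqref{rep:u} take $h=\min\{t,M\bar U^{-2/n}\}$. For a large constant $M$, \eqref{sg} gives
$\|H_hu(t-h)\|_\infty\le\|u_0\|_\infty+\frac12\bar U$. Since $S(u)\le C\bar U^{(1-\alpha)_+}$,
we obtain $\bar U\le C+C\bar U^\theta$. Thus $u$ and $\na v$ are bounded independently of $T$.
So is $v$, by comparison, and $\Tmax=\infty$ by Lemma \ref{lem:locex}.
\end{proof}

\section{A quasi-energy inequality}\label{sec:quasi}

In \cite{hu_lankeit} the sum $u+v$, whose equation does not contain $uw$, is used to bound $v$ in
$L^1(\Om)$. We use it for higher norms too. With a constant $N\ge0$, $z:=u+v+N$ and $S=S(u)$, we
have
\begin{equation}\label{uz}
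\begin{aligned}
 u_t&=\na\cdot\big((1+S)\na u-S\na z\big)+\kappa-u-uw,\\
 z_t&=\na\cdot\big(S\na u+(1-S)\na z\big)+\kappa+N-z.
\end{aligned}
\end{equation}
The cross-diffusion is now antisymmetric, and $w$ appears only in a sink.

\subsection{Estimating $\io u^2$}
In $L^2(\Om)$ the cross terms cancel exactly.

\begin{lemma}\label{lem:l2}
If $\alpha\ge1$, then $\sup_{t<\Tmax}\|u(t)\|_2<\infty$.
\end{lemma}
\begin{proof}
Take $N=0$ and test \eqref{uz} with $(u,z)$. Then
\[
 \frac12\ddt\io(u^2+z^2)+\io(1+S)|\na u|^2+\io(1-S)|\na z|^2
 \le\kappa^2|\Om|-\frac12\io(u^2+z^2).
\]
Since $0\le S\le1$, the claim follows by ODE comparison.
\end{proof}

\subsection{Estimating $\io u^p$}
For large $p$ we imitate this cancellation where $u$ is of moderate size. Where $u$ is large, we
use the smallness of $S(u)$ instead.

\begin{lemma}\label{lem:lp}
If $\alpha>1$, then $\sup_{t<\Tmax}\|u(t)\|_p<\infty$ for every $p\in(3,\infty)$.
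\end{lemma}
\begin{proof}
We have $S(s)\to0$ as $s\to\infty$, and $\delta:=1-\sup S>0$. Fix $\eps\in(0,1)$ with
\begin{equation}\label{eps}
 (p+1)^4\eps\le4(\delta-p\eps),
\end{equation}
and $s_0>0$ with $S\le\eps$ on $[s_0,\infty)$. Let $\theta\colon[0,\infty)\to[\eps,1]$ be
continuous, with $\theta=1$ on $[0,s_0]$ and $\theta=\eps$ on $[s_0+1,\infty)$. Then
$0\le(1-\theta)S\le\eps$. Define $\psi$ by $\psi''=\theta$ and $\psi(0)=\psi'(0)=0$, and take
$N:=(s_0+1)/\eps$. This choice ensures
\[
 0\le\psi'(u)\le\eps z,\qquad 0\le\psi(u)\le\eps z^2.
\]
Therefore the function
\[
 \Psi(u,z):=\frac{z^p}{p(p-1)}+z^{p-2}\psi(u)
\]
satisfies, along the solution,
\[
 \Psi_{uu}=\theta z^{p-2},\quad\Psi_{uz}=bz^{p-2},\quad\Psi_{zz}=(1+c)z^{p-2},
 \qquad\text{with } 0\le b\le p\eps,\quad 0\le c\le p^2\eps.
\]
Integrating by parts in \eqref{uz}, we find
\[
 \ddt\io\Psi=-\io z^{p-2}Q+\io\Psi_u\,(\kappa-u-uw)+\io\Psi_z\,(\kappa+N-z),
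\]
where
\begin{align*}
 Q&=\big(\theta(1+S)+bS\big)|\na u|^2+\big((1-\theta)S+2b+cS\big)\na u\cdot\na z
   +\big((1+c)(1-S)-bS\big)|\na z|^2\\
  &\ge\eps|\na u|^2-(p+1)^2\eps|\na u||\na z|+(\delta-p\eps)|\na z|^2.
\end{align*}
By \eqref{eps}, $Q\ge0$. Moreover $0\le\Psi_u\le z^{p-1}$,
$\frac1{p-1}z^{p-1}\le\Psi_z\le pz^{p-1}$ and $\Psi\le2z^p$. With Young's inequality we conclude
\[
 \ddt\io\Psi\le C\io z^{p-1}-\frac1{p-1}\io z^p\le C-\frac1{2p}\io\Psi.
\]
Hence $\io\Psi$ is bounded, and $u^p\le p(p-1)\Psi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bd}}
\begin{proof}[Proof of Theorem \ref{thm:bd}]
The hypothesis of Lemma \ref{lem:w} holds with $p=1$ if $n\le3$ (Lemma \ref{lem:mass}), with
$p=2$ if $4\le n\le7$ (Lemma \ref{lem:l2}), and with $p=n$ if $n\ge8$ (Lemma \ref{lem:lp}). So
$w$ is bounded. In each case $\alpha>1-\frac2n$, and Lemma \ref{lem:u} applies.
\end{proof}

\section{Blow-up in two and three dimensions}\label{sec:low}

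From now on $\alpha<1$. Both blow-up proofs use the Keller--Segel entropy. Let
\[
 g(s):=\int_1^s\frac{d\sigma}{S(\sigma)},\qquad G(s):=\int_1^sg\ge0,\qquad
 \cI:=\io\frac{|\na u-S(u)\na v|^2}{S(u)}.
\]
Then $-sg(s)\le C$ and $g_+(s)\le Cs$. If $\alpha>0$, then also
\begin{equation}\label{G}
 g_+(s)\le Cs^\alpha,\qquad G(s)=\frac{s^{1+\alpha}}{\alpha(1+\alpha)}+O(1+s).
\end{equation}
Testing \eqref{sys:u} with $g(u)-v$ gives
\begin{equation}\label{entropy}
 \ddt\io\big(G(u)-uv\big)\le-\cI-\io uv_t+\kappa\io g_+(u)+(1+\|w\|_\infty)\Big(C+\io uv\Big).
\end{equation}

In the rest of this section, $n\in\{2,3\}$, $\alpha<1-\frac2n$ and $\Om=B_1$. We follow Winkler's
method \cite{win_blowup} of bounding an energy by a sublinear power of its dissipation. It was
carried over to quasilinear Keller--Segel systems in \cite{CS1,CS2,cao_fuest}, where
Pohozaev-type identities like the one below are used. Here the energy has to carry the weight
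$\frac1w$, and it is no longer monotone.

Fix a radial function $0\le\phi\in C_c^\infty(B_1)$ with $\int\phi=1$. For $m,\la\in(0,\frac12)$ let
\[
 u_0:=m\la^{-n}\phi(\cdot/\la),\qquad v_0:=A^{-1}u_0,\qquad w_0:=1+A^{-1}v_0.
\]
We consider times $t<T:=\min\{\Tmax,\,m/(1+\kappa|\Om|)\}$, so that $\|u\|_1\le2m$. The mass $m$
is assumed small. Constants $C$ are independent of $m$, $\la$ and $t$, while $C_m$ may depend
on $m$.

\subsection{Estimates for $v$ and $w$}
As in the simplified model of \cite{tao_winkler}, $w$ obeys two-sided bounds for a time that
does not depend on how concentrated $u_0$ is.

\begin{lemma}\label{lem:low:w}
For $t<T$ and $\rho\in(0,1]$,
\[
 \|w-1\|_\infty+\big\||x|\na w\big\|_\infty+\|\na w\|_3+\|v\|_2\le Cm,\qquad
 \int_{\Om\setminus B_\rho}|\na v|^2\le C\rho^{-\frac32}.
\]
\end{lemma}
\begin{proof}
Let $f(s):=(uw)(s)$ for $s\ge0$ and $f(s):=u_0$ for $s<0$. Then
\[
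 v(t)=\int_0^\infty H_\tau f(t-\tau)\,d\tau,\qquad
 w(t)=e^{-t}+\int_0^\infty\tau H_\tau f(t-\tau)\,d\tau.
\]
As $n\le3$, \eqref{sg} gives $\|w(t)\|_\infty\le1+Cm(1+\sup_{s\le t}\|w(s)\|_\infty)$. Hence
$w\le2$ and $\|f\|_1\le4m$. The bounds for $\|w-1\|_\infty$, $\|\na w\|_3$ and $\|v\|_2$ now follow
from \eqref{sg}. By radial symmetry, $|x|^{n-1}|\na H_\tau f|\le C\|\Delta H_\tau f\|_1$. Together
with \eqref{sg}, this yields in both dimensions
\begin{equation}\label{radial}
 |\na H_\tau f|\le Cme^{-\frac\tau4}\tau^{-1}(|x|+\sqrt\tau)^{-2},
\end{equation}
which bounds $|x|\na w$. Interpolating between \eqref{radial} and
$\|\na H_\tau f\|_1\le C\tau^{-1/2}$ gives
$\|\na H_\tau f\|_{L^2(\Om\setminus B_\rho)}\le Ce^{-\tau/8}\tau^{-7/8}\rho^{-3/4}$, which is
integrable in $\tau$.
\end{proof}

\subsection{Estimating $\io|\na v|^2$}
We next compare the following quantities:
\[
 X:=\io|\na v|^2,\quad Y:=\io G(u),\quad
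 \cE:=Y-\io uv+\frac12\io\frac{|\na v|^2}{w},\quad \cD:=\cI+\io v_t^2.
\]

\begin{lemma}\label{lem:poho}
At every time $t\in(0,T)$ with $\cE\le0$ we have $X+\io uv\le Cm\cD^{1/2}+C_m$.
\end{lemma}
\begin{proof}
We test \eqref{sys:v} with $\frac vw$. By Lemma \ref{lem:low:w} and $\|v\|_6\le C(1+X^{1/2})$,
\begin{equation}\label{uv}
 \io uv=\io\frac{|\na v|^2+v^2+vv_t}{w}-\io\frac{v\na v\cdot\na w}{w^2}
 \le(1+Cm)X+Cm(\cD^{\frac12}+1).
\end{equation}
Thus $\cE\le0$ implies
\begin{equation}\label{Y}
 Y\le(\tfrac12+Cm)X+Cm(\cD^{\frac12}+1).
\end{equation}
For $\rho\in(0,1]$ and $x\in B_\rho$, let $\xi(x):=(1-\frac{|x|}\rho)x$ if $n=3$ and
$\xi(x):=x\log\frac\rho{|x|}$ if $n=2$. In both cases $|\xi|=r^{n-1}\int_r^\rho s^{1-n}ds\le\rho$,
where $r=|x|$. One integration by parts in $r$ shows that
$\int_{B_\rho}\Delta v\;\xi\cdot\na v=\frac12\int_{B_\rho}|\na v|^2$. Inserting \eqref{sys:v} and
writing $\Pi(s):=\int_0^s(1+\sigma)^\alpha d\sigma$, we get
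\[
 \frac12\int_{B_\rho}|\na v|^2=\int_{B_\rho}(v_t+v)\,\xi\cdot\na v
 +\int_{B_\rho}\frac{uw}{S(u)}\,\xi\cdot(\na u-S(u)\na v)
 +\int_{B_\rho}\Pi(u)\,\na\cdot(w\xi).
\]
Since $s^2/S(s)\le C(G(s)+1+s)$, the first two terms on the right are together at most
$\eps(X+Y)+C_\eps(\rho^2\cD+1)$, for any $\eps\in(0,1)$.

The third term is at most $(3\alpha_++Cm)Y+C$. For $n=3$ this holds because
$\na\cdot(w\xi)\le3+Cm$ and $\Pi(s)\le\alpha_+G(s)+C(1+s)$. For $n=2$ we have $\alpha<0$, so
$\Pi(s)\le C(1+s)^\theta$ with some $\theta<1$. As $\na\cdot(w\xi)\le C\log\frac1{|x|}$, the term
is then bounded by H\"older's inequality and the mass bound.

Adding the integral over $\Om\setminus B_\rho$, we arrive at
\[
 X\le(6\alpha_++Cm)Y+2\eps(X+Y)+C_\eps\big(\rho^2\cD+\rho^{-\frac32}\big).
\]
We insert \eqref{Y}. Because $3\alpha_+<1$, the multiples of $X$ on the right can be absorbed
for a fixed small $\eps$ and all small $m$. The choice $\rho=(1+\cD)^{-2/7}$ gives
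$X\le Cm\cD^{1/2}+C(1+\cD)^{3/7}$. Young's inequality and \eqref{uv} complete the proof.
\end{proof}

\subsection{The energy inequality. Proof of Theorem \ref{thm:bu} (a)}
\begin{proof}[Proof of Theorem \ref{thm:bu} (a)]
By \eqref{sys:v},
\[
 \frac12\ddt\io\frac{|\na v|^2}{w}-\io uv_t
 =-\io\frac{v_t(v_t+v)}{w}+\io\frac{v_t\na v\cdot\na w}{w^2}-\io\frac{|\na v|^2w_t}{2w^2}.
\]
With \eqref{entropy} and Young's inequality this gives
\begin{equation}\label{low:dE}
 \cE'\le-\frac14\cD+CX\big(\|\na w\|_\infty^2+\|w_t\|_\infty\big)+C\io uv+C.
\end{equation}
The data are smooth and compatible, and $w_t(0)=-1$. Hence
\[
 w_t(t)=-e^{-t}+\int_0^tH_{t-s}v_t(s)\,ds,\qquad
 \na w(t)=\int_0^\infty\sigma\na H_{t+\sigma}u_0\,d\sigma+\int_0^t\na H_{t-s}v(s)\,ds.
\]
By \eqref{radial}, the integral involving $u_0$ is at most $C(1+|\log t|)$. The norms of
$H_\tau\colon L^2\to L^\infty$ and $\na H_\tau\colon L^6\to L^\infty$ are at most $C\tau^{-3/4}$.
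Young's inequality for convolutions therefore yields
\[
 \int_0^t\|w_t\|_\infty^2\le C+C\int_0^t\cD,\qquad
 \int_0^t\|\na w\|_\infty^4\le C+C\int_0^tX^2.
\]
As long as $\cE\le0$ on $[0,t]$, integration of \eqref{low:dE} and Lemma \ref{lem:poho} give
\[
 \cE(t)+\frac18\int_0^t\cD\le\cE(0)+C\int_0^t\Big(X^2+\io uv\Big)+C
 \le\cE(0)+Cm\int_0^t\cD+C_m.
\]
Now fix a small $m$. Since $-\cE\le\io uv\le\cD^{1/2}+C_m$, we obtain
\[
 -\cE(t)\ge B+\frac1{32}\int_0^t\cE^2,\qquad B:=-\cE(0)-C_m.
\]
If $B>0$, then $\cE$ stays negative on $[0,T)$. The right-hand side $y$ then satisfies
$y'\ge y^2/32$, so $T\le32/B$. It thus suffices to show that $\cE(0)\to-\infty$ as $\la\to0$,
for then $T=\Tmax$ if $\la$ is small.

Since $w_0\ge1$, we have $\cE(0)\le\io G(u_0)-\frac12\io u_0v_0$. Moreover
$\io u_0v_0\ge(\io u_0\varphi)^2/\|\varphi\|_{W^{1,2}}^2$ for every $\varphi\ne0$. For $n=3$, the
choice $\varphi=\min\{1,\la/|x|\}$ gives $\io u_0v_0\ge cm^2/\la$, whereas
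$\io G(u_0)\le C\la^{-3\beta}$ for any fixed $\beta\in(\alpha_+,\frac13)$. For $n=2$, the choice
$\varphi=\min\{1,\log|x|/\log\la\}$ gives $\io u_0v_0\ge cm^2|\log\la|$, whereas $\io G(u_0)\le C$
because $\alpha<0$.
\end{proof}

\section{Blow-up in four and more dimensions}\label{sec:high}

Let $n\ge4$ and $\frac12<\alpha<1$. We construct a solution that depends on four variables only.
In four dimensions these exponents are subcritical for the Keller--Segel system. If $w$ were a
constant $a$, a small mass $m$ of cells would therefore settle into a steady aggregate of width
$\la\sim a^{-1/(4\alpha-2)}$. We will show that $u$ follows this aggregate while $w$ doubles within
times of order at most $e^{C/m}\la^2$. These times are summable, and for $\alpha<1$ so are the
losses through infection. Collapse along a slowly rescaled steady state is familiar from the
planar Keller--Segel system \cite{herrero_velazquez}; here it is driven by the growth of $w$.

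\subsection{The domain, the profile and the initial data}
Write $x=(x',x_4)\in\R^3\times\R$, $\R^4_+:=\{x_4>0\}$ and $B_R^+:=B_R\cap\R^4_+$. Fix a smooth
bounded domain $D$ with $B_1^+\subset D\subset\R^4_+$ which is invariant under $x'\mapsto-x'$. Let
$\Om:=D$ if $n=4$, and
\[
 \Om:=\{(x',x'')\in\R^3\times\R^{n-3}:\ (x',|x''|-1)\in D\}\qquad\text{if }n\ge5.
\]
This is a smooth bounded domain. Functions on $\Om$ that depend only on $x'$ and $x_4=|x''|-1$ are
identified with functions on $D$. They solve \eqref{sys} in $\Om$ exactly if they solve it in $D$
with $\na\cdot F$ read as $\omega^{-1}\operatorname{div}(\omega F)$, where
$\omega:=(1+x_4)^{n-4}$, and with $\Delta=\na\cdot\na$.

From now on we work in $D$ with this convention, and integrals over subsets of $D$ refer to the
measure $\omega\,dx$. Then \eqref{sg} holds with $4$ in place of $n$, and \eqref{rep:w},
\eqref{rep:u}, \eqref{entropy} and Lemma \ref{lem:mass} remain valid. There is $c_0\ge1$ such that,
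for small $\tau$, the symmetric kernel $P$ of $H_\tau$ satisfies
\begin{equation}\label{kernel}
\begin{gathered}
 P(\tau,\cdot,\cdot)\le c_0\tau^{-2},\qquad P(\tau,0,0)\ge c_0^{-1}\tau^{-2},\\
 |P(\tau,x,y)-P(\tau,0,0)|\le C(|x|+|y|)\tau^{-\frac52}\qquad\text{for }x,y\in\overline{B_1^+}.
\end{gathered}
\end{equation}
Only the lower bound needs an explanation. Fix a radial function $0\le\zeta\in C_c^\infty(B_1)$
with $\zeta=1$ on $B_{1/2}$, and let $\zeta_\rho:=\zeta(\cdot/\rho)$. Since
$\|A\zeta_\rho\|_\infty\le C\rho^{-2}$, we have $H_{\tau/2}\zeta_\rho(0)\ge\frac12$ if $\rho$ is a
large multiple of $\sqrt\tau$. The Cauchy--Schwarz inequality then gives
$\frac14\le P(\tau,0,0)\|\zeta_\rho\|_2^2\le C\tau^2P(\tau,0,0)$.

To describe the aggregate, let $\Gamma(y):=(4\pi^2|y|^2)^{-1}$. Let $\mathcal Y$ be the set of
nonnegative $\varphi\in L^1(\R^4)\cap L^{1+\alpha}(\R^4)$ with mass $2$ and centre of mass $0$, and
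\[
 \cF(\varphi):=\int_{\R^4}\frac{\varphi^{1+\alpha}}{\alpha(1+\alpha)}
 -\frac12\int_{\R^4}\varphi\,(\Gamma*\varphi).
\]
We call a bounded $\varphi\in\mathcal Y$ \emph{stationary} if $\varphi^{1+\alpha}\in W^{1,2}_{loc}$
and $\na\varphi^{1+\alpha}=(1+\alpha)\varphi\na(\Gamma*\varphi)$.

\begin{lemma}\label{lem:ground}
There is exactly one stationary $u_*\in\mathcal Y$. It is the only minimiser of $\cF$ on
$\mathcal Y$. It is radial and Lipschitz, and its support is a ball $\overline{B_{R_*}}$.
\end{lemma}
\begin{proof}
Since $\frac32<1+\alpha<2$, the following facts are contained in
\cite[Theorem 1 and Section 2]{CHMV}; the symmetry statement goes back to \cite{CHVY}. Minimisers
exist and are stationary. Every stationary $\varphi$ is radially nonincreasing, Lipschitz and
compactly supported, and $\varphi^\alpha-\alpha\Gamma*\varphi$ is constant on its support.

Consequently $\Phi=\varphi^\alpha$ is a positive radial solution of
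$-\Delta\Phi=\alpha\Phi^{1/\alpha}$ in a ball of $\R^4$, with the Euclidean Laplacian, and vanishes
on the boundary. By ODE uniqueness, all such solutions are of the form
$b\,\Phi_1(b^{(1-\alpha)/(2\alpha)}\,\cdot)$ with $b>0$. Their masses $\int\Phi^{1/\alpha}$ are
proportional to $b^{2-1/\alpha}$, so only one of them has mass $2$.
\end{proof}

Let $v_*:=\Gamma*u_*$, so that $v_*=2\Gamma$ outside $B_{R_*}$. For small $m>0$ we put
$\la_0:=e^{-1/m^2}$, $a_0:=m^{\alpha-1}\la_0^{2-4\alpha}$ and
\[
 u_0:=m\la_0^{-4}u_*(\cdot/\la_0),\qquad v_0:=ma_0\la_0^{-2}v_*(\cdot/\la_0)\,\zeta,\qquad w_0:=a_0.
\]
Here $u_0$ is Lipschitz, and $v_0\in C^{2+\theta}(\overline D)$ for all $\theta\in(0,1)$ with
$\partial_\nu v_0=0$. Hence $v$ and $w$ are of class $C^{2,1}$ up to $t=0$. We define positive
functions of time by
\begin{equation}\label{scales}
 a(t):=w(0,t)=:m^{\alpha-1}\la(t)^{2-4\alpha},\qquad U:=m\la^{-4},\qquad V:=U^\alpha=ma\la^{-2}.
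\end{equation}
When written without argument, they are evaluated at $t$.

Let $K:=5c_0^2$ and $L:=R_*+1$. Let $T_*$ be the supremum of all $T<\min\{\Tmax,m^4\}$ such that,
for $0\le s\le t\le T$,
\begin{equation}\label{boot}
 \|w(s)\|_\infty\le Ka(t)\qquad\text{and}\qquad\int_{\{|x|<L\la(t)\}}u(t)\ge m-m^3.
\end{equation}
Both inequalities are strict at $t=0$, so $T_*>0$. Our goal is to improve them and to show
$T_*<m^4$.

Below, $t<T_*$ and $m$ is sufficiently small. Constants $c,C>0$ and the symbol $O$ are independent
of $m$ and of time, and $o(1)$ refers to $m\to0$. By \eqref{boot}, $\la(t)\le C\la(s)$ for $s\le t$.
In particular $\la\le C\la_0$, so $\la$, $U^{-1}$ and $a\la^2=U^{\alpha-1}$ are smaller than any
fixed power of $m$. Lemma \ref{lem:mass} and \eqref{boot} give
\begin{equation}\label{outer}
 \Big|\int_Du-m\Big|\le m^3,\qquad\int_{\{|x|\ge L\la\}}u\le2m^3.
\end{equation}

\subsection{Upper bounds}
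The condition $\alpha>\frac12$ prevents $u$ from concentrating on scales below $\la$. As a result,
$w$ is almost constant on the scale $\la$.

\begin{lemma}\label{lem:upper}
For $t<T_*$ and $h\ge0$,
\begin{gather}
 \|u\|_\infty\le CU,\qquad\|v\|_\infty+\la\|\na v\|_\infty+\la^{-1}\|v\|_4\le CV,\qquad
 \|A^{\frac12}H_hv\|_2^2\le\frac{Cm^2a^2}{\la^2+h},\label{up:uv}\\
 \la\|\na w\|_\infty+\la^2\|w_t\|_\infty\le Cma,\qquad|(\la^2)'|\le Cm,\qquad
 0\le tH_tv_0\le Cma_0.\label{up:w}
\end{gather}
\end{lemma}
\begin{proof}
Let $f(s):=(uw)(s)$ for $s\ge0$ and $f(s):=Av_0$ for $s<0$. Then
\begin{equation}\label{past}
 v(t)=\int_0^\infty H_\tau f(t-\tau)\,d\tau,\qquad
 w(t)=e^{-t}a_0+\int_0^\infty\min\{\tau,t\}H_\tau f(t-\tau)\,d\tau.
\end{equation}
The explicit form of $v_0$ gives $\|Av_0\|_1\le Cma_0$ and $\|Av_0\|_\infty\le Cma_0\la_0^{-4}$. In
particular $tH_tv_0=t\int_t^\infty H_\tau Av_0\,d\tau\le Cma_0$.

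Fix $t$ and write $\bar U:=\max\{U,\sup_{s\le t}\|u(s)\|_\infty\}=:m\rho^{-4}$. By \eqref{boot},
$\|f(s)\|_1\le Cma$ and $\|f(s)\|_\infty\le Cma\rho^{-4}$ for all $s\le t$. Hence
\begin{equation}\label{Hf}
 \|H_\tau f(s)\|_q\le Cma(\rho^2+\tau)^{-2+\frac2q}\qquad\text{for } 1\le q\le\infty.
\end{equation}
Writing $H_\tau=H_{\tau/2}H_{\tau/2}$, we see that $\na H_\tau f$ and, for $q=2$,
$A^{1/2}H_\tau f$ obey the same bound with an extra factor $\tau^{-1/2}$. For $AH_\tau f$ the
extra factor is $\tau^{-1}$. Thus $\|\na v(s)\|_\infty\le Cma\rho^{-3}$ for $s\le t$. We apply
\eqref{rep:u} at each time $s\le t$, with $h=\min\{s,M\rho^2\}$ and $M$ large, and obtain
\[
 \bar U\le CU+\tfrac12\bar U+C\bar U^{1-\alpha}ma\rho^{-2}
 =CU+\tfrac12\bar U+C\bar U\,(U/\bar U)^{\alpha-\frac12}.
\]
Therefore $\bar U\le CU$, and \eqref{Hf} holds with $\la$ in place of $\rho$.

Integrating these bounds in \eqref{past} gives \eqref{up:uv}, as well as
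$\|\na w\|_\infty\le Cma/\la$ and $\|Aw\|_\infty\le a_0+CV\le CV$. Finally $w_t=v-Aw$, so
$|a'|\le Cma\la^{-2}$. By \eqref{scales} this means $|(\la^2)'|\le Cm$.
\end{proof}

\subsection{Growth of $w$}
The kernel $\tau P(\tau,0,0)$ in \eqref{rep:w} behaves like $\frac1\tau$. Its integral diverges, so
$a$ cannot stay at one level for long.

\begin{lemma}\label{lem:growth}
For $t<T_*$,
\begin{equation}\label{memory}
 m\int_0^t\frac{a(t-\tau)}{\la(t)^2+\tau}\,d\tau\le Ca(t).
\end{equation}
For each $\delta>0$ we have $\int_0^{T_*}\la^{\delta-2}\,dt\le C_\delta m^5$. In particular,
$T_*\le Cm^5$ and $\int_0^{T_*}a\,dt\le Cm^4$.
\end{lemma}
\begin{proof}
Let $s=t-\tau$. By \eqref{up:w}, $\la(s)^2\le\la^2+Cm\tau$. So \eqref{kernel} provides a constant
$R_0$ such that $P(\tau,0,y)\ge c\tau^{-2}$ whenever $\tau\ge R_0\la^2$ and $|y|<L\la(s)$. By
\eqref{boot} and \eqref{up:w}, the integral of $(uw)(s)$ over $\{|y|<L\la(s)\}$ is at least
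$\frac12ma(s)$. Evaluating \eqref{rep:w} at $x=0$ therefore bounds the part $\tau\ge R_0\la^2$ of
\eqref{memory}. The remaining part is at most $R_0Kma$.

For $j\in\mathbb Z$ let $I_j:=\{t<T_*:2^j\le a(t)/a_0<2^{j+1}\}$. This set is empty unless
$2^{j+1}>1/K$. On it, $\la$ is comparable to $\la_0\,2^{-j/(4\alpha-2)}$. If $t_1<t$ both lie in
$I_j$, then \eqref{boot} shows that $a(s)\ge a(t)/(2K)$ for $s\in[t_1,t]$. Now \eqref{memory} gives
$t-t_1\le e^{C/m}\la(t)^2$. Summing over $j$, we find
$\int_0^{T_*}\la^{\delta-2}\le C_\delta e^{C/m}\la_0^\delta\le C_\delta m^5$. The last two claims
follow from the cases $\delta=2$ and $\delta=4(1-\alpha)$.
\end{proof}

\subsection{Closeness to the profile}
We next show that the energy keeps the solution near the steady aggregate. Let
\[
 \tu(y):=\frac{u(\la y,t)}{U},\qquad\tv(y):=\frac{v(\la y,t)}{V},\qquad
 \tilde S:=\frac{\tu}{(U^{-1}+\tu)^\alpha}.
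\]
In the variable $y$ the weight becomes $\omega(\la y)$, which tends to $1$ in $C^\infty_{loc}$ as
$m\to0$.

\begin{lemma}\label{lem:profile}
For every $R>0$,
\[
 \sup_{t<T_*}\Big(\|\tu-u_*\|_{C^0(\overline{B_R^+})}+\|\tv-v_*\|_{C^2(\overline{B_R^+})}\Big)\to0
 \qquad\text{as }m\to0.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: Compactness.} Freeze $\la,U,V,a$ at time $t$. Consider $\tu$, $\tv$ and
$\tilde w:=w/a$ at the times $t+\la^2\sigma$, where $-\min\{1,t/\la^2\}\le\sigma\le0$. They satisfy
\[
 \tu_\sigma=\na\cdot(\na\tu-\tilde S\na\tv)+O(1),\qquad
 \tv_\sigma=\Delta\tv-\la^2\tv+\tu\tilde w,
\]
with Neumann conditions on $\{y_4=0\}$. By Lemma \ref{lem:upper}, the functions $\tu$, $\tv$,
$\tilde S\na\tv$ and $\tilde w$ are uniformly bounded, and $\tilde w$ is uniformly Lipschitz. If
$t\le\la^2$, then $\la/\la_0=1+O(m)$, so the initial values of $\tu$ and $\tv$ are locally bounded
in $W^{1,\infty}$ and $C^{2+\theta}$, respectively.

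We apply the local H\"older estimate to the even reflection of $\tu$, and then the local Schauder
estimate to $\tv$ (\cite[Sections III.10 and IV.10]{LSU}). They bound $\tu$ in
$C^\theta(\overline{B_R^+})$ and $\tv$ in $C^{2+\theta}(\overline{B_R^+})$ for some $\theta>0$,
uniformly in $m$ and $t$.

Take any sequence $m\to0$ and any times $t=t_m<T_*$. Along a subsequence, $\tu\to\bar u$ in
$C^0_{loc}$ and $\tv\to\bar v$ in $C^2_{loc}$ on $\overline{\R^4_+}$. We extend the limits evenly in
$y_4$. By \eqref{outer} and the symmetry in $x'$, the function $\bar u$ is supported in
$\overline{B_L}$ and belongs to $\mathcal Y$. By \eqref{up:uv}, $\bar v\in L^4(\R^4)$ and
$\na\bar v\in L^2(\R^4)$.

\emph{Step 2: An energy inequality.} With $r:=au-Av$ we define
\[
 \Lambda:=\frac{\|A^{1/2}v\|_2^2}{amV},\qquad
 E:=\frac1{mV}\int_D\big(G(u)-uv\big)+\frac\Lambda2,\qquad
 \cD:=\frac{\la^2}{mV}\Big(\cI+\frac{\|r\|_2^2}{2a}\Big).
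\]
By \eqref{G} and \eqref{up:uv}, $\Lambda$ and $E$ are bounded. Since $v_t=r+(w-a)u$,
\[
 \frac1{2a}\ddt\|A^{\frac12}v\|_2^2-\int_Duv_t=-\frac1a\int_Drv_t
 \le-\frac{\|r\|_2^2}{2a}+\frac{\|(w-a)u\|_2^2}{2a}.
\]
We have $|w-a|\le Cma$ for $|x|<L\la$, and \eqref{outer} controls the remaining region. So the last
term is at most $Cm^3aU=Cm^2\cdot mV\la^{-2}$. The last two terms in \eqref{entropy} are at most
$CV+C(1+a)mV\le Cm\cdot mV\la^{-2}$. Finally $|a'/a|+|V'/V|\le Cm\la^{-2}$. Altogether,
\begin{equation}\label{dE}
 \la^2E'\le-\cD+Cm\qquad\text{on }(0,T_*).
\end{equation}

\emph{Step 3: Limits of the energy.} Let $E_*:=\frac12\cF(u_*)$, and consider a convergent
subsequence as in Step 1. By \eqref{G}, \eqref{outer} and \eqref{up:uv}, the first term of $E$
tends to $\int_{\R^4_+}\big(\frac{\bar u^{1+\alpha}}{\alpha(1+\alpha)}-\bar u\bar v\big)$. By
Fatou's lemma, $\liminf\Lambda\ge\int_{\R^4_+}|\na\bar v|^2$. Completing the square, we get
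\begin{equation}\label{liminf}
 \liminf E\ge\frac12\cF(\bar u)+\frac14\int_{\R^4}|\na(\bar v-\Gamma*\bar u)|^2.
\end{equation}
If $\Lambda\to\int_{\R^4_+}|\na\bar v|^2$, then $E$ converges to the right-hand side. For $t=0$ this
is the case by the explicit form of $v_0$, and so $E(0)\to E_*$.

We claim that $E\to E_*$ also whenever $\cD\to0$. In rescaled variables, $\cD\to0$ implies that
$\na\tu-\tilde S\na\tv\to0$ and $\Delta\tv+\tu\to0$ in $L^2_{loc}$. Hence $\bar v=\Gamma*\bar u$ and
$\na\bar u=\bar u^{1-\alpha}\na\bar v$. Thus $\bar u$ is stationary, and
$(\bar u,\bar v)=(u_*,v_*)$ by Lemma \ref{lem:ground}. By the spectral theorem,
$\|v-H_{2h}v\|_2\le\sqrt{2h}\,\|A^{1/2}v\|_2$. Since $H_{2h}v\ge0$, it follows that
\begin{align*}
 \|A^{\frac12}v\|_2^2&=\int_D(au-r)(v-H_{2h}v)+\|A^{\frac12}H_hv\|_2^2\\
 &\le a\int_Duv+\sqrt{2h}\,\|r\|_2\|A^{\frac12}v\|_2+\frac{Cm^2a^2}h.
\end{align*}
With $h=M\la^2$ this gives $\Lambda\le\frac1{mV}\int_Duv+C\sqrt{M\cD}+C/M$. Letting first $m\to0$
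and then $M\to\infty$, we find
$\limsup\Lambda\le\int_{\R^4_+}u_*v_*=\int_{\R^4_+}|\na v_*|^2$. This proves the claim.

\emph{Step 4: Conclusion.} Let $\eps>0$ and suppose that, along a sequence $m\to0$, $E$ reaches the
value $E_*+\eps$ before $T_*$. At the first such time $E'\ge0$, so $\cD\le Cm$ by \eqref{dE}. This
contradicts Step 3. Hence $\sup_{t<T_*}E\le E_*+o(1)$. By \eqref{liminf} and Lemma
\ref{lem:ground}, every limit in Step 1 is therefore $(u_*,v_*)$.
\end{proof}

\subsection{Confinement of $u$}
Lemma \ref{lem:profile} does not exclude a slow leakage of cells. We rule it out by a barrier,
using that the inward velocity $S(u)|\na v|/u$ is large where $u$ is small.

\begin{lemma}\label{lem:confine}
For $t<T_*$ we have $\int_{\{|x|<L\la\}}u\ge m-Cm^5$.
\end{lemma}
\begin{proof}
Let $d:=(L-|x|/\la)_+$ and $\hat u:=Ud^3$. We work on the set $D_t:=\{x\in D:d<d_0\}$, with a
constant $d_0\in(0,1)$ to be fixed. By Lemma \ref{lem:profile}, $-\frac y{|y|}\cdot\na\tv\ge c$ and
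$|\Delta\tv|\le C$ for $R_*\le|y|\le L$. Using $S'(s)\ge(1-\alpha)(1+s)^{-\alpha}$ and
\eqref{up:w}, we obtain in $D_t$
\[
 \hat u_t-\Delta\hat u+\na\cdot(S(\hat u)\na v)
 \ge\frac U{\la^2}\Big(\frac{cd^2-Cd^3}{(U^{-1}+d^3)^\alpha}-Cd\Big),
\]
with $c$ and $C$ independent of $d_0$. Because $2-3\alpha<1$, we can fix $d_0$ so small that
$cd^2-Cd^3\ge\frac c2d^2$ in $D_t$ and that the right-hand side is nonnegative wherever
$d^3\ge U^{-1}$. Elsewhere it is at least $-CU^{2/3}\la^{-2}$, and it vanishes for $|x|\ge L\la$.
Hence
\[
 (u-\hat u)_t\le\na\cdot\big(\na(u-\hat u)-(S(u)-S(\hat u))\na v\big)+\kappa
 +CU^{\frac23}\la^{-2}\mathbf 1_{\{|x|<L\la\}}\qquad\text{in }D_t.
\]
On $\{d=d_0\}$ we have $\tu=o(1)$ by Lemma \ref{lem:profile}, so $u<\hat u$ there. The flux vanishes
on $\partial D$, and $u_0=0$ in $D_0$.

We test with $\min\{(u-\hat u)_+/\eps,1\}$ and integrate in time. As $|S'|\le1$, the taxis term is
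bounded by the integral of $|\na v||\na(u-\hat u)|$ over $\{0<u-\hat u<\eps\}$, which tends to zero
as $\eps\to0$. With Lemma \ref{lem:growth} we get
\[
 \int_{\{|x|\ge L\la\}}u\le\int_{D_t}(u-\hat u)_+\le C\int_0^t\big(1+\la^{\frac43-2}\big)\le Cm^5.
\]
On the other hand, \eqref{boot} and Lemma \ref{lem:growth} give
$\int_Du\ge m\exp\big(-\int_0^t(1+Ka)\big)\ge m-Cm^5$.
\end{proof}

\subsection{Estimating $\int_Duw$}
It remains to show that $a$ never drops by much. We do this for the total infection rate
\[
 J(t):=\int_D(uw)(t)\quad\text{for }t\ge0,\qquad J(t):=0\quad\text{for }t<0.
\]
By \eqref{outer} and \eqref{up:w}, $J=ma(1+O(m))$ on $[0,T_*)$. We first derive an approximate
Volterra equation for $J$. Let $k(\tau):=\tau P(\tau,0,0)$ and, for given $\ell>0$,
\begin{gather*}
 Q_\tau(\varphi,\psi):=\tau\int_D\varphi H_\tau\psi
 -\mathbf 1_{\{\tau>\ell\}}\,k(\tau)\int_D\varphi\int_D\psi,\\
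 q(t,\tau):=Q_\tau\big(u(t),(uw)(t-\tau)\big),\qquad\cR(t):=\int_0^tq(t,\tau)\,d\tau.
\end{gather*}
If $\varphi$ and $\psi$ vanish for $|x|>\rho$, where $\rho=\infty$ is allowed, then by \eqref{kernel}
\begin{equation}\label{Q}
 |Q_\tau(\varphi,\psi)|\le
 \begin{cases}
 \tau\min\{\|\varphi\|_1\|\psi\|_\infty,\ \|\varphi\|_\infty\|\psi\|_1\},&\tau\le\ell,\\
 C\tau^{-1}\min\{1,\rho\tau^{-1/2}\}\,\|\varphi\|_1\|\psi\|_1,&\ell<\tau<T_*.
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:volterra}
Let $t<T_*$, $\frac14\la(t)^2\le\ell\le\la(t)^2$ and $\gamma:=\min\{\frac12,2\alpha-1\}$. Then
\begin{equation}\label{volterra}
 \frac{J(t)}m=a_0(1+O(m))+\int_\ell^\infty k(\tau)J(t-\tau)\,d\tau+\frac{\cR(t)}m+O(m^2a).
\end{equation}
Moreover, $|\cR(t)|\le Cm^2a$, and
\begin{equation}\label{tail}
 \int_{R\ell}^t|q(t,\tau)|\,d\tau\le Cm^2a\,(R^{-\gamma}+m)\qquad\text{for }1\le R\le t/\ell.
\end{equation}
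\end{lemma}
\begin{proof}
We multiply \eqref{rep:w} by $u(t)/m$ and integrate. Then \eqref{volterra} follows from
\eqref{outer} and \eqref{up:w}, because $\int_\ell^\infty k(\tau)J(t-\tau)\,d\tau\le Ca$ by
\eqref{memory}.

Let $\ell<\tau\le t$ and $s=t-\tau$. We split $u(t)$ at $|x|=L\la(t)$ and $(uw)(s)$ at
$|x|=L\la(s)$. Since $\la(t)\le C\la(s)$, \eqref{Q} and \eqref{outer} give
\[
 |q(t,\tau)|\le Cm^2a(s)\la(s)\tau^{-\frac32}+Cm^4a(s)\tau^{-1}.
\]
We have $a(s)\la(s)=m^{\alpha-1}\la(s)^{3-4\alpha}$ and $c\ell\le\la(s)^2\le C\tau$. Hence
$a(s)\la(s)\le Ca(t)\sqrt\ell\,(\tau/\ell)^{\frac12-\gamma}$. Integrating, and using \eqref{memory}
for the second term, we obtain \eqref{tail}. For $\tau\le\ell$, \eqref{Q} gives
$|q|\le Cm^2a/\ell$. The bound for $\cR$ follows.
\end{proof}

If $J$ fell by a fraction $\eta$, the remainder $\cR/m$ would change by $O(\eta J)$. We show that
the memory term in \eqref{volterra} opposes such a fall by at least $c\eta J\log\frac1\eta$.

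\begin{lemma}\label{lem:monotone}
For $0\le s\le t<T_*$ we have $a(s)\le2a(t)$.
\end{lemma}
\begin{proof}
Let $\eta\in(0,\frac14)$ be so small that $\varrho:=(1-\eta)^{-1/(4\alpha-2)}<2$. In this proof, the
constants $C$ do not depend on $\eta$. It suffices to find one such $\eta$ for which
$J(t)>(1-\eta)\max_{[0,t]}J$ holds on $[0,T_*)$ for all small $m$.

Suppose that this fails for a given $\eta$ along a sequence $m\to0$. Let $t_2$ be the first time of
failure, and choose $t_1<t_2$ with $J_1:=J(t_1)=\max_{[0,t_2]}J$. Then $J(t_2)=(1-\eta)J_1$ and
\[
 0\le Z(\tau):=J(t_2-\tau)-(1-\eta)J(t_1-\tau)\le J_1\qquad\text{for all }\tau\ge0.
\]
Put $a_1:=a(t_1)$, $\ell:=\la(t_1)^2$ and $h:=t_2-t_1$. We have $a(t_2)/a_1\to1-\eta$, and hence
$\la(t_2)^2/\ell\to\varrho^2\in(1,4)$. Since $|(\la^2)'|\le Cm$, it follows that $h/\ell\to\infty$.

\emph{Step 1: An upper bound for $Z$.} We use \eqref{volterra} at $t_2$ and at $t_1$, with the same
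$\ell$, and subtract $1-\eta$ times the second identity from the first. For small $m$ this gives
\begin{equation}\label{diff}
 \frac\eta2a_0+\int_\ell^\infty kZ\,d\tau\le\frac1m\big|\cR(t_2)-(1-\eta)\cR(t_1)\big|+Cm^2a_1.
\end{equation}
The right-hand side is at most $Cma_1$. Therefore $a_1/a_0\to\infty$, that is,
$\la_0^2/\ell\to\infty$. Using $|(\la^2)'|\le Cm$ again, we see that $t_1/\ell\to\infty$.

Let $R:=\eta^{-1/\gamma}$ and $B:=B^+_{3L\sqrt\ell}$. By Lemma \ref{lem:profile} and \eqref{up:w},
uniformly for $x\in B$ and $0\le\tau\le R\ell$,
\begin{align*}
 u(x,t_1-\tau)&=\frac m{\ell^2}\Big(u_*\Big(\frac x{\sqrt\ell}\Big)+o(1)\Big),&
 w(x,t_1-\tau)&=a_1(1+o(1)),\\
 u(x,t_2-\tau)&=\frac m{\ell^2}\Big(\varrho^{-4}u_*\Big(\frac x{\varrho\sqrt\ell}\Big)+o(1)\Big),&
 w(x,t_2-\tau)&=a_1(1-\eta+o(1)).
\end{align*}
Recall that $u_*$ is Lipschitz and note that $\varrho-1\le C\eta$. So, for small $m$, the values of
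$u$ at these two times differ on $B$ by at most $C\eta m\ell^{-2}$, and those of $uw$ by at most
$C\eta ma_1\ell^{-2}$. By \eqref{outer} and \eqref{Q}, discarding the parts of $u$ and $uw$ outside
$B$ changes $q(t_i,\tau)$ by $O(m^4a_1/\ell)$. Bilinearity and \eqref{Q} now yield
\[
 |q(t_2,\tau)-(1-\eta)q(t_1,\tau)|
 \le\frac{Cm^2a_1}\ell\Big(\eta\min\big\{1,(\ell/\tau)^{\frac32}\big\}+m^2\Big)
 \qquad\text{for }\tau\le R\ell.
\]
Together with \eqref{tail}, this bounds the right-hand side of \eqref{diff} by $C\eta J_1$ for small
$m$. On the support of $Z$ we have $k(\tau)\ge1/(c_0\tau)$, and so, for small $m$,
\begin{equation}\label{Zupper}
 \int_0^\infty\frac{Z(\tau)}{\tau+h}\,d\tau\le\frac\ell hJ_1+c_0\int_\ell^\infty kZ\,d\tau
 \le C\eta J_1.
\end{equation}

\emph{Step 2: A lower bound for $Z$.} For integers $j\ge0$ let
\[
 b_j:=\frac1{hJ_1}\int_{jh}^{(j+1)h}J(t_2-\tau)\,d\tau,\qquad
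 z_j:=\frac1{hJ_1}\int_{jh}^{(j+1)h}Z\,d\tau=b_j-(1-\eta)b_{j+1}.
\]
Then $0\le b_j\le1$, $b_0\ge1-\eta$ and $z_j\ge0$. The partial sums
\[
 s_i:=\sum_{j<i}z_j=b_0-b_i+\eta\sum_{j=1}^ib_j
\]
satisfy $s_i\ge\frac{\eta i}4$ for $4\le i\le\frac1\eta$. Indeed, if $b_j\le\frac12$ for some
$j\le i$, then $s_i\ge s_j\ge\frac12-\eta\ge\frac14$. Otherwise $s_i\ge-\eta+\frac{\eta i}2$.
Consequently,
\[
 \frac1{J_1}\int_0^\infty\frac{Z(\tau)}{\tau+h}\,d\tau\ge\sum_{j\ge0}\frac{z_j}{j+2}
 =\sum_{i\ge1}\frac{s_i}{(i+1)(i+2)}\ge\frac\eta4\sum_{4\le i\le1/\eta}\frac i{(i+1)(i+2)}.
\]
The last sum tends to infinity as $\eta\to0$. For a sufficiently small $\eta$, this contradicts
\eqref{Zupper}.
\end{proof}

\subsection{Closing the estimates. Proof of Theorem \ref{thm:bu} (b)}
\begin{proof}[Proof of Theorem \ref{thm:bu} (b)]
Let $t<T_*$ and $\ell=\la(t)^2$. Lemma \ref{lem:volterra} gives
\[
 a_0+\int_\ell^\infty k(\tau)J(t-\tau)\,d\tau\le(1+Cm)a.
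\]
In \eqref{rep:w}, the term $tH_tv_0$ and the part $\tau\le\ell$ of the integral are at most $Cma$.
For $\tau>\ell$ we use $\tau P(\tau,\cdot,\cdot)\le c_0^2k(\tau)$. Hence, for small $m$,
\[
 \|w(t)\|_\infty\le a_0+Cma+c_0^2\int_\ell^\infty k(\tau)J(t-\tau)\,d\tau\le2c_0^2a(t).
\]
Combining this with Lemmata \ref{lem:growth}, \ref{lem:confine} and \ref{lem:monotone}, we obtain,
for all small $m$ and $0\le s\le t<T_*$,
\[
 T_*\le\frac{m^4}2,\qquad\|w(s)\|_\infty\le4c_0^2a(t)=\frac45Ka(t),\qquad
 \int_{\{|x|<L\la(t)\}}u(t)\ge m-\frac{m^3}2.
\]
If $T_*<\Tmax$, then by continuity \eqref{boot} would hold beyond $T_*$, contrary to the definition
of $T_*$. So $\Tmax=T_*<\infty$, and $u$ is unbounded by Lemma \ref{lem:locex}. Finally,
$\io u_0\le Cm$ is as small as we wish.
\end{proof}

\begin{remark}
Since $\|u\|_\infty\le CU$, Lemma \ref{lem:monotone} shows that $w(0,t)\to\infty$ and $\la(t)\to0$
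as $t\nearrow\Tmax$. By \eqref{outer}, all but a fraction $O(m^2)$ of the healthy cells collapse
onto a boundary point if $n=4$, and onto an $(n-4)$-dimensional sphere in $\partial\Om$ if $n\ge5$.
For $n\le3$, in contrast, $w$ stays bounded even when $u$ blows up (Lemma \ref{lem:w}).
\end{remark}

\end{document}
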